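\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\CalB}{\mathcal{B}}
\newcommand{\CalC}{\mathcal{C}}
\newcommand{\CalG}{\mathcal{G}}
\newcommand{\CalM}{\mathcal{M}}
\newcommand{\CalW}{\mathcal{W}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\Fn}{\overline{F}_n}
\newcommand{\tn}{\overline{\mathfrak{t}}_n}
\newcommand{\cn}{\mathfrak{c}_n}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Cosh}{\mathrm{Cosh}}
\newcommand{\Sinh}{\mathrm{Sinh}}
\newcommand{\Arcsinh}{\mathrm{Arcsinh}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tor}{\mathrm{Tor}}
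\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\orient}{\mathrm{or}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Pure virtual cactus groups]
{The cohomology and lower central series of pure virtual cactus groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pure virtual cactus group is the fundamental group of the moduli
space of real cactus flower curves, which is aspherical. We determine
the integral homology and the rational cohomology ring of this space,
and of its analogue for every finite Coxeter group. We then prove that
the moduli space is a rational $K(\pi,1)$, and that the rational graded
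Lie algebra of the group is defined by the modified classical
Yang--Baxter equation. We deduce a closed generating function for the
ranks of the lower central series quotients.
\end{abstract}
\maketitle

\section*{Introduction}
In \cite{iklpr}, Ilin, Kamnitzer, Li, Przytycki and Rybnikov introduced
the moduli space $\Fn$ of cactus flower curves, a compactification of
the space of $n$ distinct points on a line modulo translation. They
proved that $\Fn(\R)$ is a classifying space for the pure virtual cactus
group $PvC_n$. This space is assembled from two older ones: it maps onto
the flower space $\tn(\R)$, and the fibres are products of real moduli
spaces $\overline{\CalM_{0,m}}(\R)$.

For both constituents, the cohomology and the rational lower central
series of the fundamental group are known. Bartholdi, Enriquez, Etingof
and Rains \cite{beer} found the homology of $\tn(\R)$, and conjectured
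that the graded Lie algebra of its fundamental group is defined by the
classical Yang--Baxter equation; this was proved by Lee \cite{lee}.
Etingof, Henriques, Kamnitzer and Rains \cite{ehkr} found the rational
cohomology ring of $\overline{\CalM_{0,m}}(\R)$. Khoroshkin and
Willwacher \cite{kw} then showed that this space is a rational
$K(\pi,1)$ and identified its graded Lie algebra. For $\Fn(\R)$ itself
these questions have, as far as we know, remained open, even at the level
of Betti numbers. The variety is singular, and is not covered by the
results on real wonderful models in \cite{rains}, \cite{kr} or
\cite{lp}. The purpose of this paper is to answer them.

Our starting point is the work of Henderson and Rains \cite{hr} on the
real De~Concini--Procesi model of a finite Coxeter group $W$. Its
cohomology is governed by the poset $\Pi_W^{(2)}$ of parabolic subgroups
with all components of even rank, which they prove to be
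Cohen--Macaulay. When $W$ is irreducible of odd rank, their proof goes
through an auxiliary poset $\Pi_W^{(2)}\cup\{\hat{1}\}$, whose top
homology does not appear in their answer. We shall see that these
unused homology groups are exactly the pieces from which the rational
cohomology of $\Fn(\R)$ is built.

In Section 1 we define a space $X_W$ for every $W$, with
$X_{S_n}=\Fn(\R)$. In Theorem \ref{cohomologythm} we find its rational
cohomology ring and show that all torsion in its homology has order $2$.
In Section 2 we extract the Betti numbers, the number of summands $\Z/2$,
and the characters of $S_n$. In particular,
\[ \sum_{n,i\geq 0}\dim H^i(PvC_n;\Q)\,t^i\frac{x^n}{n!}
=\exp\bigl(x+1-\sqrt{1-tx^2}\bigr). \]

For $n\geq 4$ the cohomology ring is not generated in degree $1$, so the
usual route from a Koszul cohomology ring to the fundamental group is
closed. In Section 3 we work instead with the second page of the Leray
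spectral sequence of $\Fn(\R)\to\tn(\R)$, and prove in Theorem
\ref{koszulthm} that this larger algebra is Koszul. Bezrukavnikov
\cite{bez} used the same general strategy for configuration spaces of
curves.

In Theorem \ref{mainthm} we deduce that $\Fn(\R)$ is a rational
$K(\pi,1)$, and that $\gr(PvC_n)\otimes\Q$ is the Lie algebra $\cn$ with
degree-$1$ generators $r_{ij}=-r_{ji}$ ($1\leq i\neq j\leq n$) and
relations
\begin{equation} \label{cneqn}
\begin{gathered}
{}[r_{ij},r_{kl}]=0,\qquad [\varphi_{ijk},\,r_{il}+r_{jl}+r_{kl}]=0,\\
\text{where }\varphi_{ijk}=[r_{ij},r_{ik}]+[r_{ij},r_{jk}]+[r_{ik},r_{jk}],
\end{gathered}
\end{equation}
for distinct $i,j,k,l$. The theorem also gives the dimensions of its
graded pieces. The relations \eqref{cneqn} hold in $U(\fg)^{\otimes n}$
whenever $r\in\wedge^2\fg$ and $\varphi_{123}$ is $\fg$-invariant. So
$PvC_n$ stands in the same relation to Drinfeld's coboundary Lie
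bialgebras \cite{drinfeld} as the groups of \cite{beer} and \cite{lee}
do to the triangular and quasitriangular ones.

\section{Real cactus flower spaces of Coxeter type}
Let $W$ be a finite Coxeter group with essential reflection
representation $V$ over $\R$. For each reflecting hyperplane, choose a
linear form defining it, called a root. A \emph{flat} is a subspace of
$V^*$ spanned by roots, and its rank is its dimension. The flats form a
lattice $\Pi_W$, isomorphic to the lattice of parabolic subgroups. Let
$\CalG$ be the set of irreducible flats; the letter $G$ always denotes
one of these. We write $c(F)$ for the number of irreducible components
of a flat $F$.

Set $V_F=V/F^\perp$, and let $M_F\subseteq V_F$ be the set where no root
in $F$ vanishes. Let $\tV_G\subseteq V_G\times\Pp(V_G)$ be the blow-up of
$V_G$ at the origin. Define $\oY_F$ and $Y_F$ to be the closures of the
images of
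\[ M_F\to\prod_{G\subseteq F}\Pp(V_G)\qquad\text{and}\qquad
M_F\to\prod_{G\subseteq F}\tV_G \]
respectively. These are the real loci of the compact and non-compact
models of \cite{dp}. Each is the product of the corresponding spaces for
the components of $F$, and $Y_F\to V_F$ is proper and surjective.
Moreover, $Y_G$ is the total space of the line bundle $\ell$ on $\oY_G$
pulled back from the tautological bundle on $\Pp(V_G)$.

We write $Z^+=Z\cup\{\infty\}$ for the one-point compactification of a
space $Z$. All compact spaces and pairs below are semialgebraic, and
hence triangulable.

\begin{definition}
The \emph{real cactus flower space} $X_W$ is the closure of the image of
\[ M_{V^*}\to\prod_{G\in\CalG}\tV_G^+. \]
Let $\gamma:X_W\to T_W$ be the projection onto its image in the product
of the factors with $\rk(G)=1$.
\end{definition}

We regard $Y_F$ as a subset of $\prod_G\tV_G^+$ by setting $x_G=\infty$
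for $G\not\subseteq F$, and treat $V_F$ similarly.

\begin{lemma} \label{stratalemma}
\begin{enumerate}
\item $X_W=\bigsqcup_F Y_F$ and $T_W=\bigsqcup_F V_F$.
\item For $\delta\in T_W$, let $Z(\delta)$ be the flat spanned by the
roots taking the value $0$ at $\delta$. The coordinates $x_G$ with
$G\subseteq Z(\delta)$ identify $\gamma^{-1}(\delta)$ with
$\oY_{Z(\delta)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose a sequence in $M_{V^*}$ converges to $x$. The roots which stay
bounded along it are precisely those in some flat $F$. Then
$x_G\neq\infty$ if and only if $G\subseteq F$, and $x\in Y_F$.
Conversely, let $v\in V$ lift a point of $M_F$, and choose $z\in F^\perp$
on which no root outside $F$ vanishes. For large $s$ the vector $v+sz$
lies in $M_{V^*}$, and it tends to the given point as $s\to\infty$. So
$X_W$ contains $M_F$, and hence $Y_F$. This proves (1).

Let $\delta\in V_F$. On $\gamma^{-1}(\delta)$ the coordinates with
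$G\not\subseteq Z(\delta)$ are determined by $\delta$, so the others give
a closed embedding into $\oY_{Z(\delta)}$. The limits of $\delta+sm$ as
$s\to 0$, for $m\in M_F$, show that the image is dense. This proves (2).
\end{proof}

\begin{example} \label{typeaexample}
Let $W=S_n$, so that flats are set partitions of $\{1,\cdots,n\}$, and
write $\delta_{ij}\in\R\cup\{\infty\}$ for the coordinate on $T_W$
extending $x_i-x_j$. Then $T_W=\tn(\R)$. By its construction in
\cite{iklpr}, $\Fn(\R)$ is glued from the open sets
$U_F\times_{V_F}Y_F$. Here $U_F\subseteq T_W$ is defined by
$\delta_{ij}\neq\infty$ for $i,j$ in the same block of $F$, and
$\delta_{ij}\neq 0$ for all other pairs.

If $G\not\subseteq F$, the natural map $U_F\to V_G^+$ avoids $0$, so it
lifts continuously to $\tV_G^+$. If $G\subseteq F$, the coordinate $x_G$
is supplied by $Y_F$. We obtain a continuous map $\Fn(\R)\to X_W$, which
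over each stratum $V_F$ is the identity of $Y_F$. By compactness it is a
homeomorphism. According to \cite[Theorem 1.1]{iklpr}, this space is
aspherical and its $S_n$-equivariant fundamental group is the virtual
cactus group $vC_n$. Its ordinary fundamental group is the kernel
$PvC_n$ of $vC_n\to S_n$.
\end{example}

Define $q_F:X_W\to Y_F^+$ by sending $x$ to $(x_G)_{G\subseteq F}$ if
none of these coordinates is $\infty$, and to $\infty$ otherwise. This is
continuous, because $Y_F^+$ is a subspace of the smash product of the
spaces $\tV_G^+$ for $G\subseteq F$.

\begin{proposition} \label{splittingprop}
With coefficients in any commutative ring, the maps $q_F^*$ give an
isomorphism
\[ \bigoplus_{F\in\Pi_W}\tH^\bullet(Y_F^+)\cong H^\bullet(X_W). \]
If $H_F$ denotes the image of $q_F^*$, then
$H_FH_{F'}\subseteq H_{F\vee F'}$. The same statements hold for $T_W$,
with $V_F$ in place of $Y_F$.
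\end{proposition}
\begin{proof}
For a lower order ideal $O\subseteq\Pi_W$, the set
$X_O=\bigcup_{F\in O}Y_F$ is closed. We show by induction that the maps
$q_F^*$ for $F\in O$ give an isomorphism onto $H^\bullet(X_O)$. Let $F$
be maximal in $O$, and set $O'=O\setminus\{F\}$. The restriction of $q_F$
to $X_O$ is the map which collapses $X_{O'}$. By the induction
hypothesis, the classes coming from $O'$ provide a section of
$H^\bullet(X_O)\to H^\bullet(X_{O'})$. So the long exact sequence of the
pair splits, and the claim follows for $O$.

The map $Y_{F\vee F'}\to Y_F\times Y_{F'}$ is proper, since
$V_{F\vee F'}\to V_F\times V_{F'}$ is injective. Hence
$q_F\wedge q_{F'}$ factors through $q_{F\vee F'}$, which gives the
assertion about products. The proof for $T_W$ is the same.
\end{proof}

To compute the summands we need two earlier results. For a building set
$\CalB$ in a real vector space, let $\oY_\CalB$ be the compact real
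model, and $\Pi_\CalB^{(2)}$ the poset of direct sums of even-dimensional
members of $\CalB$. Rains \cite[Theorem 3.7]{rains} gives an equivariant
isomorphism
\begin{equation} \label{rainseqn}
2H_i(\oY_\CalB;\Z)\cong\bigoplus_{A\in\Pi_\CalB^{(2)}}
\tH^{\dim A-i-2}((0,A);\Z)\otimes\orient(A).
\end{equation}
Here $(0,A)$ is an open interval of the poset, $\orient(A)$ is the
orientation module, and the term $A=0$ means $\Z$ in degree $i=0$.

Write $\Pi_G^{(2)}$ for the poset arising from the irreducible flats
contained in $G$. Henderson and Rains \cite[Theorem 1.5 and its
proof]{hr} show that it is ranked by half the dimension, and that the
bounded poset $\Pi_G^{(2)}$ (for $\rk(G)$ even) or
$\Pi_G^{(2)}\cup\{\hat{1}\}$ (for $\rk(G)$ odd) is totally semimodular.
It is therefore shellable, so each of its open intervals has free
reduced cohomology, concentrated in the top degree.

\begin{proposition} \label{thomprop}
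All torsion in $\tH_\bullet(Y_G^+;\Z)$ is killed by $2$. If $\rk(G)$ is
even, then $\tH^\bullet(Y_G^+;\Q)=0$. If $\rk(G)=2k-1$, then
$\tH^\bullet(Y_G^+;\Q)$ is concentrated in degree $k$, where it is
isomorphic to
\[ \Theta_G=\tH_{k-2}(\Pi_G^{(2)}\setminus\{0\};\Q)\otimes\orient(G) \]
as a representation of the stabilizer of $G$ in $W$. Moreover,
$\dim\Theta_G=|\chi(\oY_G)|$.
\end{proposition}
\begin{proof}
Let $\CalB$ be the building set in $G\oplus\R$ consisting of the whole
space and the irreducible flats contained in $G$. Then $\oY_\CalB$ is the
projective line bundle $\Pp(\ell\oplus\R)$ over $\oY_G$. Its section at
infinity is a retract, with complement $Y_G$. Hence
\[ H_\bullet(\oY_\CalB;\Z)\cong
H_\bullet(\oY_G;\Z)\oplus\tH_\bullet(Y_G^+;\Z). \]
Now $\Pi_\CalB^{(2)}$ is $\Pi_G^{(2)}$ if $\rk(G)$ is even, and is
$\Pi_G^{(2)}\cup\{\hat{1}\}$ with $\hat{1}=G\oplus\R$ if $\rk(G)$ is odd.
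In either case \eqref{rainseqn} shows that $2H_\bullet(\oY_\CalB;\Z)$ is
free, which gives the first statement.

Comparing \eqref{rainseqn} for $\oY_\CalB$ and $\oY_G$ over $\Q$, we see
that the homology of $Y_G^+$ is accounted for by the term $A=\hat{1}$,
when this is present. The interval $(0,\hat{1})$ has dimension $k-2$, and
$\dim A=2k$, so this term lies in degree $k$. Its dimension is
$|\mu(0,\hat{1})|=|\sum_{A\in\Pi_G^{(2)}}\mu(0,A)|$, which equals
$|\chi(\oY_G)|$ by \cite[Proposition 2.1]{hr}.
\end{proof}

Call a flat \emph{odd} if all its components have odd rank (so $0$ is
odd).

\begin{theorem} \label{cohomologythm}
Let $W$ be a finite Coxeter group.
\begin{enumerate}
\item Each $H_i(X_W;\Z)$ is a direct sum of copies of $\Z$ and $\Z/2$.
\item $H^\bullet(X_W;\Q)=\bigoplus_{F\textup{ odd}}H_F$, where $H_F$ lies
in degree $\frac{1}{2}(\rk(F)+c(F))$. If $F$ has components
$G_1,\cdots,G_c$, then $H_{G_j}\cong\Theta_{G_j}$, and multiplication
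$H_{G_1}\otimes\cdots\otimes H_{G_c}\to H_F$ is an isomorphism.
\item In this ring $H_FH_{F'}=0$, unless the set of components of
$F\vee F'$ is the disjoint union of those of $F$ and $F'$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $Y_F^+=Y_{G_1}^+\wedge\cdots\wedge Y_{G_c}^+$ and
$q_F=q_{G_1}\wedge\cdots\wedge q_{G_c}$. So (1) and (2) follow from
Propositions \ref{splittingprop} and \ref{thomprop} and the K\"unneth
formula.

Every component of $F$ or $F'$ lies in a component of $F\vee F'$, and
each component of $F\vee F'$ is spanned by those it contains. Thus $c$,
like $\rk$, is subadditive. If $H_FH_{F'}\neq 0$, comparison of degrees
forces equality for both. Each component of $F\vee F'$ then contains just
one of the $c(F)+c(F')$ given components, and equals it.
\end{proof}

\section{Betti numbers and characters}
Let $P(X_W,t)=\sum_i\dim H^i(X_W;\Q)\,t^i$. Theorem \ref{cohomologythm}
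gives
\begin{equation} \label{poincareeqn}
P(X_W,t)=\sum_{F\text{ odd}}|\chi(\oY_F)|\,t^{(\rk(F)+c(F))/2}.
\end{equation}
The Euler characteristics in all types can be found in
\cite[Section 2]{hr}. They vanish for irreducible flats of even rank. In
types $A$ and $B$ they are
\begin{equation} \label{eulereqn}
\begin{split}
\chi(\oY_{A_{2k-1}})&=(-1)^{k-1}(2k-1)!!\,(2k-3)!!,\\
\chi(\oY_{B_{2k-1}})&=(-1)^{k-1}\frac{(2k-1)!\,(2k-2)!}{k!\,(k-1)!}.
\end{split}
\end{equation}

\begin{corollary} \label{betticor}
With the convention that the terms for $n=0$ are $1$, we have
\begin{align*}
\sum_{n\geq 0}P(\Fn(\R),t)\frac{x^n}{n!}&=\exp(x+f),\\
\sum_{n\geq 0}P(X_{B_n},t)\frac{x^n}{2^nn!}
&=\Bigl(1+\frac{f}{x}\Bigr)\exp\Bigl(\frac{x+f}{2}\Bigr),
\end{align*}
where $f=1-\sqrt{1-tx^2}$.
\end{corollary}
\begin{proof}
An odd flat in type $A$ is a partition into singletons and blocks of even
size. In type $B$, a block of size $m$ admits $2^{m-1}$ choices of signs,
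and there may also be one component of type $B_{2k-1}$. By
\eqref{eulereqn},
\[ f=\sum_{k\geq 1}|\chi(\oY_{A_{2k-1}})|\frac{t^kx^{2k}}{(2k)!},\qquad
\frac{f}{x}=\sum_{k\geq 1}|\chi(\oY_{B_{2k-1}})|
\frac{t^kx^{2k-1}}{2^{2k-1}(2k-1)!}. \]
Now apply the exponential formula to \eqref{poincareeqn}.
\end{proof}

Thus the Betti numbers of $PvC_n$ begin $1$, $\binom{n}{2}$,
$6\binom{n}{4}$, $105\binom{n}{6}$. By Theorem \ref{cohomologythm}, the
products of degree-$1$ classes span only half of $H^2$.

To count the torsion, let $h_F(t)$ be the mod $2$ Poincar\'e polynomial
of $\oY_F$. This is the Poincar\'e polynomial of the complex model with
its degrees halved (see \cite{rains}). By Proposition \ref{splittingprop}
and the Thom isomorphism, the mod $2$ Poincar\'e polynomial of $X_W$ is
$\sum_F t^{c(F)}h_F(t)$. So the number of summands $\Z/2$ in
$H_i(X_W;\Z)$ is the coefficient of $t^i$ in
\begin{equation}
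\frac{1}{1+t}\Bigl(\sum_{F\in\Pi_W}t^{c(F)}h_F(t)-P(X_W,t)\Bigr).
\end{equation}

For the action of $S_n$ we use the notation of \cite[Section 3]{hr}.
Thus $\ch$ is the Frobenius characteristic, $\circ$ is plethysm (with
$p_i\circ t=t^i$), and ${}^\sim$ is twisting by the sign character. The
sum of all complete symmetric functions is $\Exp$, its even and odd parts
are $\Cosh$ and $\Sinh$, and $\Arcsinh$ is the plethystic inverse of
$\Sinh$.

\begin{proposition}
We have
\begin{multline*}
\sum_{n,i\geq 0}\ch_{S_n}(H^i(\Fn(\R);\Q))\,(-t)^i\\
=\Exp\circ\bigl(p_1+1-\Cosh^\sim\circ\Arcsinh^\sim\circ t^{1/2}p_1\bigr).
\end{multline*}
In particular, $H^i(vC_n;\Q)=0$ for $i>0$.
\end{proposition}
\begin{proof}
By \cite[Theorem 4.7]{chr} and the K\"unneth formula, the alternating sum
of the Whitney homology of $\Pi_{A_{m-1}}^{(2)}$ has characteristic equal
to the degree-$m$ part of $\Exp\circ\Arcsinh$. When $m=2k$, adjoining
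$\hat{1}$ makes the alternating sum vanish
\cite[Theorem 4.4.1]{wachs}. After twisting by the sign character, this
says that
\[ \sum_{k\geq 1}(-1)^k\ch_{S_{2k}}(\Theta_{A_{2k-1}})
=1-\Cosh^\sim\circ\Arcsinh^\sim. \]
The formula now follows from Theorem \ref{cohomologythm}(2), with $p_1$
accounting for the singletons. The substitution $p_i\to x^i$ extracts the
$S_n$-invariants. It sends $\Arcsinh^\sim$ to $x$ by
\cite[Lemma 3.4]{hr}, hence $\Cosh^\sim\circ\Arcsinh^\sim$ to $1$, and
hence the whole series to $(1-x)^{-1}$.
\end{proof}

\section{The Leray spectral sequence of $\Fn(\R)\to\tn(\R)$}
From now on $W=S_n$, and all coefficients are rational. Write $X=X_W$,
$T=T_W$ and $I=\{1,\cdots,n\}$. We say that a partition of $I$
\emph{separates} a subset $S$ if no block contains two elements of $S$.
All algebras in this section are finite-dimensional, connected and
graded-commutative.

We first need the cohomology of the base and of the fibres of $\gamma$.
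Let $a_{ij}=-a_{ji}\in H^1(T)$ be the pull-back under $\delta_{ij}$ of
the standard generator of $\tH^1(\R^+)$, and set $a_{ii}=0$. The
following is known from \cite{beer} and \cite{lee}, but the proof is now
short.

\begin{lemma} \label{baselemma}
The algebra $H^\bullet(T)$ is generated by the $a_{ij}$, with defining
relations $a_{ij}(a_{ik}-a_{jk})=0$. It has a basis indexed by the
partitions of $I$, obtained by multiplying the $a_{ij}$ along a spanning
tree of each block.
\end{lemma}
\begin{proof}
The product along a spanning forest of $F$ is pulled back from the
generator of $\tH^{\rk(F)}(V_F^+;\Z)$ given by the orientation of the
corresponding coordinates. So the basis comes from Proposition
\ref{splittingprop}. The relations hold because
$(\delta_{ij},\delta_{ik})$ and $(\delta_{ij},\delta_{jk})$ define the
same orientation. By sliding edges, they reduce any monomial to $0$ or to
$\pm$ a product of stars centred at the least elements of its connected
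components. Hence they suffice.
\end{proof}

Let $\Lambda$ be the cohomology ring of
$\oY_{V^*}=\overline{\CalM_{0,n+1}}(\R)$. For distinct $i,j,k$, let $G$
be the flat whose only nontrivial block is $\{i,j,k\}$. Let
$\omega_{ijk}\in\Lambda$ be the pull-back of the generator of
$H^1(\Pp(V_G);\Z)$ determined by the coordinates
$(\delta_{ij},\delta_{jk})$; it is antisymmetric in its indices. A
monomial in these classes can be drawn as a set of triangles with
vertices in $I$. Given a total order on $I$, a tree of triangles is
called \emph{basic} if it is a single vertex, or if its two least
vertices lie in a common triangle whose removal leaves three basic trees.

\begin{theorem}[{\cite[Sections 2 and 5]{ehkr}}] \label{ehkrthm}
The algebra $\Lambda$ is generated by the $\omega_{ijk}$, with defining
relations $\omega_{ijk}\omega_{ijl}=0$ and
\[ \omega_{ijk}\omega_{klm}+\omega_{jkl}\omega_{lmi}+
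\omega_{klm}\omega_{mij}+\omega_{lmi}\omega_{ijk}+
\omega_{mij}\omega_{jkl}=0. \]
The monomials whose connected components are basic trees form a basis.
\end{theorem}

Let $\Lambda_A$ be the span of the monomials whose connected components
form the partition $A$. Then
$\Lambda=\bigoplus_{A\in\Pi_W^{(2)}}\Lambda_A$, with $\Lambda_A$ in degree
$\rk(A)/2$, and $\Lambda_A\Lambda_{A'}\subseteq\Lambda_{A\vee A'}$. For
any flat $Z$ we have
$H^\bullet(\oY_Z)=\bigoplus_{A\subseteq Z}\Lambda_A$. Ordering $I$ so
that two given elements $i,j$ come first, we obtain a bijection
\begin{equation} \label{cuteqn}
\bigoplus_{k\neq i,j}\ \bigoplus_{A\text{ separates }\{i,j,k\}}\Lambda_A
\longrightarrow\bigoplus_{A\text{ does not separate }\{i,j\}}\Lambda_A,
\end{equation}
given on the $k$th summand by multiplication by $\omega_{ijk}$.

We now introduce a family of algebras. The one of interest is
$N(\emptyset,\emptyset)$; the others are needed for an induction.

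\begin{definition}
For $S\subseteq I$ and a finite set $R$ of labels, let $N(S,R)$ be the
algebra generated over $\Lambda$ by elements $a_{ij}=-a_{ji}$ and
$u_{\lambda i}$ of degree $1$, for $i,j\in I$ and $\lambda\in R$, subject
to the following relations:
\begin{enumerate}
\item[(N1)] $\Lambda_A=0$ if $A$ does not separate $S$;
\item[(N2)] $a_{si}=u_{\lambda s}=0$ for $s\in S$;
\item[(N3)] $a_{ij}(a_{ik}-a_{jk})=u_{\lambda i}u_{\lambda' i}
=u_{\lambda i}a_{ij}=0$;
\item[(N4)] $\omega_{ijk}(a_{il}-a_{jl})
=\omega_{ijk}(u_{\lambda i}-u_{\lambda j})=0$, where $l\in I$ is
arbitrary.
\end{enumerate}
\end{definition}

For a finite set $J$, let $D(J,R)$ be the algebra with generators
$a_{ij},u_{\lambda i}$ for $i,j\in J$, subject only to (N3). Grading it
by monomials in the $u_{\lambda i}$ and using Lemma \ref{baselemma}, we
get a basis indexed by the following data: an assignment of one label
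each to some of the elements of $J$, and a partition of the unlabelled
elements.

\begin{lemma} \label{structurelemma}
Let $J(A,S)$ be the set of blocks of $A$ which do not meet $S$. Then
\[ N(S,R)=\bigoplus_{A\textup{ separates }S}
\Lambda_A\otimes D(J(A,S),R). \]
In the summand indexed by $A$, each index of $a_{ij}$ or $u_{\lambda i}$
in $I$ stands for its block, and the generator is $0$ if such a block
meets $S$.
\end{lemma}
\begin{proof}
The relations are homogeneous for the grading by $A$. If $i$ and $j$ lie
in the same block of $A$, every monomial of $\Lambda_A$ contains a chain
of triangles joining them. So in the component $A$, the effect of (N4) is
exactly to identify indices lying in the same block. Then (N2) kills the
generators involving a block which meets $S$. The relations (N3) become
either trivial or the defining relations of $D(J(A,S),R)$.
\end{proof}

Let $E=\bigoplus_{p,q}H^p(T;R^q\gamma_*\Q)$ be the second page of the
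Leray spectral sequence, graded by $p+q$, and let $d$ be its
differential.

\begin{proposition} \label{lerayprop}
There is an algebra isomorphism $E\cong N(\emptyset,\emptyset)$, under
which $a_{ij}$ has bidegree $(1,0)$ and $\omega_{ijk}$ has bidegree
$(0,1)$. We have $da_{ij}=0$ and $d\omega_{ijk}=\kappa\,a_{ij}a_{jk}$ for
a constant $\kappa\neq 0$.
\end{proposition}
\begin{proof}
Let $G$ be the flat attached to $\{i,j,k\}$, and
$\gamma_G:\tV_G^+\to V_G^+$ the blow-down. The projections
$X\to\tV_G^+$ and $T\to V_G^+$ intertwine $\gamma$ and $\gamma_G$. The
sheaf $R^1\gamma_{G*}\Q$ is supported at $0$, with stalk
$H^1(\Pp(V_G))$. Pulling back its generator gives a global section of
$R^1\gamma_*\Q$, which we also call $\omega_{ijk}$.

By proper base change and Lemma \ref{stratalemma}(2), the stalk of
$R^\bullet\gamma_*\Q$ at $\delta$ is
$\bigoplus_{A\subseteq Z(\delta)}\Lambda_A$. The germs of our sections
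are the images of the $\omega_{ijk}$ under the projection of $\Lambda$
onto this stalk. So $R^\bullet\gamma_*\Q$ is a quotient of the constant
sheaf of algebras $\Lambda$, namely
\[ R^\bullet\gamma_*\Q=\bigoplus_A\Lambda_A\otimes\Q_{T^A},
\qquad T^A=\{\delta\in T\,|\,A\subseteq Z(\delta)\}. \]
The closed set $T^A$ is the flower space on the set of blocks of $A$, and
$\delta_{ij}$ restricts to the coordinate indexed by the blocks of $i$
and $j$. Hence $E=\bigoplus_A\Lambda_A\otimes H^\bullet(T^A)$ is a
quotient of $\Lambda\otimes H^\bullet(T)$. By Lemmas \ref{baselemma} and
\ref{structurelemma}, this quotient is $N(\emptyset,\emptyset)$.

We have $da_{ij}=0$ for reasons of bidegree. Since $\tV_G^+$ is a real
projective plane and $V_G^+$ is a $2$-sphere, the differential for
$\gamma_G$ maps $H^1(\Pp(V_G))$ isomorphically onto $H^2(V_G^+)$.
Naturality gives the formula for $d\omega_{ijk}$, and $\kappa$ is
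independent of $i,j,k$ by symmetry.
\end{proof}

A graded module $M$ over an algebra $C$ is \emph{linear} if
$\Tor_i^C(\Q,M)$ is concentrated in degree $i$ for every $i$. The algebra
is \emph{Koszul} if $\Q$ is linear. The next facts are of a standard
kind; compare \cite[Chapter 2]{pp}, and \cite{ohh} for the use of
retracts.

\begin{lemma} \label{linearlemma}
Let $C\to C'$ be a surjection of algebras, with kernel $K$.
\begin{enumerate}
\item If $C'$ is linear over $C$, then so is every linear $C'$-module.
\item Suppose that $K^2=0$, and that $K$ becomes a linear $C'$-module
when its degrees are lowered by $1$. Then $C'$ is linear over $C$.
\item If $\gr_KC=\bigoplus_m K^m/K^{m+1}$ is Koszul, with the grading
inherited from $C$, then $C'$ is linear over $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be linear over $C'$, and consider the spectral sequence
\[ \Tor_p^{C'}(\Tor_q^C(\Q,C'),M)\Rightarrow\Tor_{p+q}^C(\Q,M). \]
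If $\Tor_q^C(\Q,C')$ is concentrated in degree $q$ for all $q\leq m$,
these groups are trivial $C'$-modules, and so $\Tor_m^C(\Q,M)$ is
concentrated in degree $m$. This proves (1). It also proves (2), by
induction on $m$, because $\Tor_{m+1}^C(\Q,C')\cong\Tor_m^C(\Q,K)$.

For (3), filtering the bar complex by powers of $K$ shows that it
suffices to prove linearity over $C''=\gr_KC$. Now $C'$ is a retract of
$C''$, so it is Koszul too. The quadratic duals of $C'$ and $C''$ are
enveloping algebras of Lie algebras $\fg'$ and $\fg''$, and $\fg'$ is a
retract of $\fg''$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\fg'')$
is a free graded $U(\fg')$-module. The groups $\Tor^{C''}(\Q,C')$ are
computed by the Koszul complex $U(\fg'')^*\otimes C'$, whose differential
involves only the action of $\fg'$. This complex is therefore a direct
sum of copies of the Koszul complex of $C'$, each shifted equally in
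homological and internal degree. The claim follows.
\end{proof}

The following argument is a variant of the method of Koszul filtrations
\cite{ctv}, with a degeneration inserted at each step.

\begin{theorem} \label{koszulthm}
Every $N(S,R)$ is Koszul. In particular, $E$ is Koszul.
\end{theorem}
\begin{proof}
Abbreviate $S\cup\{v\}$ to $Sv$. We prove by downward induction on $|S|$
that, for every $R$ and every $v\notin S$, the quotient $N(Sv,R)$ is
linear over $N(S,R)$. Since $N(I,R)=\Q$, the theorem will follow from
Lemma \ref{linearlemma}(1). For the same reason, we may assume that
$N(Sv,R')$ is Koszul for every $R'$.

Write $N=N(S,R)$. Let $K$ be the ideal generated by the $u_{\lambda v}$
for $\lambda\in R$, and the $\omega_{svk}$ for $s\in S$ and $k\notin Sv$.
We describe it using Lemma \ref{structurelemma}.

Multiplication by $u_{\lambda v}$ kills the summand indexed by $A$ unless
$A$ separates $Sv$. In that case, its kernel on $D(J(A,S),R)$ is the
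kernel of the map to $D(J(A,Sv),R)$, and its image is spanned by the
basis elements in which the block of $v$ has label $\lambda$. So
$u_{\lambda v}N\cong N(Sv,R)$, with degrees raised by $1$.

Multiplication by $\omega_{svk}$ kills the summand indexed by $A$ unless
$A$ separates $Svk$. In that case it acts injectively on $\Lambda_A$, by
\eqref{cuteqn}, and acts on the second factor as the map
$D(J(A,S),R)\to D(J(A,Svk),R)$. Also by \eqref{cuteqn}, the images for
all $k$ and $A$ are independent, and they fill out the summands in which
$v$ lies in the block of $s$. So $\omega_{svk}N\cong N(Svk,R)$, with
degrees raised by $1$, and
\begin{equation} \label{keqn}
K=\bigoplus_{\lambda\in R}u_{\lambda v}N\ \oplus
\bigoplus_{s\in S,\ k\notin Sv}\omega_{svk}N.
\end{equation}
The ideal $K$ maps to zero in $N(Sv,R)$, so it annihilates each of these
summands. Thus $K^2=0$.

Let $Q=N/K$, and let $\fj$ be the ideal of $Q$ generated by the $a_{vi}$.
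Then $Q/\fj=N(Sv,R)$. Taking a new label $*$, we claim that
\begin{equation} \label{degenerationeqn}
N(Sv,R\cup\{*\})\cong\gr_\fj Q.
\end{equation}
The map sends $u_{*i}$ to the class of $a_{vi}$ in $\fj/\fj^2$, and the
other generators to their classes in $Q/\fj$. The relation
$u_{*i}a_{ij}=0$ is respected because
$a_{vi}a_{ij}=a_{vi}a_{vj}\in\fj^2$. The other relations involving $*$
already hold in $Q$, and the remaining ones hold in $Q/\fj$. So we have a
surjective homomorphism.

To see that it is bijective, we count dimensions. On each side there is
one summand for every $A$ separating $Sv$. In $Q$, the second factor of
this summand has a basis indexed by partial labellings of $J(A,S)$ which
leave the block of $v$ unlabelled, together with a partition of the
unlabelled blocks. Remove the block of $v$, and give the label $*$ to the
other blocks in the same part. This is a bijection onto the basis of
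$D(J(A,Sv),R\cup\{*\})$, which proves \eqref{degenerationeqn}.

Thus $\gr_\fj Q$ is Koszul, and $N(Sv,R)$ is linear over $Q$ by Lemma
\ref{linearlemma}(3). By the induction hypothesis and Lemma
\ref{linearlemma}(1), so is each $N(Svk,R)$. Now \eqref{keqn} and Lemma
\ref{linearlemma}(2) show that $Q$ is linear over $N$. A last application
of Lemma \ref{linearlemma}(1) shows that $N(Sv,R)$ is linear over $N$.
\end{proof}

\section{The lower central series of $PvC_n$}
Let $\Gamma=PvC_n$. Write $\gr(\Gamma)$ for the graded Lie ring of its
lower central series, and $\fI$ for the augmentation ideal of $\Q\Gamma$.
Recall that $X$ is called a \emph{rational $K(\pi,1)$} if its Sullivan
minimal model is generated in degree $1$.

For an augmented differential graded algebra $\CalC$, let $\BAR(\CalC)$
be the bar construction, that is, the tensor coalgebra on the
augmentation ideal with degrees lowered by $1$. This functor preserves
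quasi-isomorphisms. We use three standard facts, in which $\CalC$ is any
algebra quasi-isomorphic to the rational cochains of $X$, augmented by a
base point.
\begin{enumerate}
\item[(B1)] The dual of the coalgebra $H^0(\BAR(\CalC))$ is the completed
group algebra; more precisely,
$H^0(\BAR(\CalC))\cong\varinjlim_m(\Q\Gamma/\fI^m)^*$. This is Chen's
theorem \cite{chen}; see \cite{gadish} for general coefficients.
\item[(B2)] As a graded vector space, $H^\bullet(\BAR(\CalC))$ is the
free graded-commutative algebra on the generators of the minimal model
\cite{sullivan}, with degrees lowered by $1$. So $X$ is a rational
$K(\pi,1)$ if this cohomology is concentrated in degree $0$.
\item[(B3)] $\bigoplus_m\fI^m/\fI^{m+1}\cong U(\gr(\Gamma)\otimes\Q)$, by
\cite{quillen}.
\end{enumerate}

Give the part of $E$ in bidegree $(p,q)$ the \emph{weight} $p+2q$; this
is preserved by $d$. Define polynomials $\Phi_n(z)$ by
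\begin{equation} \label{phieqn}
\sum_{n\geq 0}\Phi_n(z)\frac{x^n}{n!}
=\exp\Bigl(x+\frac{1-\sqrt{1+z^2x^2}}{z}\Bigr).
\end{equation}

\begin{proposition} \label{barprop}
The cohomology of $\BAR(E,d)$ is concentrated in degree $0$. Its
weight-graded dual is the algebra $U(\cn)$, and has Hilbert series
$\Phi_n(z)^{-1}$.
\end{proposition}
\begin{proof}
The complex is finite-dimensional in each weight. Filtering by the total
value of $q$, we obtain $\BAR(E,0)$, whose cohomology in degree $m$ is
$\bigoplus_i\Tor_i^E(\Q,\Q)_{i+m}$. By Theorem \ref{koszulthm} this
vanishes for $m\neq 0$, which gives the first statement.

Taking Euler characteristics, we find that the Hilbert series is the
inverse of $\sum_{p,q}(-1)^{p+q}\dim E^{p,q}\,z^{p+2q}$. By Lemma
\ref{structurelemma}, $E$ consists of one copy of $\Lambda_A$ for each
pair of flats $A\subseteq F$ with $A\in\Pi_W^{(2)}$. This copy has
$p=\rk(F)-\rk(A)$ and $q=\rk(A)/2$. So the sum equals
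$\sum_F(-z)^{\rk(F)}\chi(\oY_F)$, which is $\Phi_n(z)$ by
\eqref{eulereqn} and the exponential formula.

Write $E^1$ and $E^2$ for the parts of $E$ of total degree $1$ and $2$.
The dual of $H^0(\BAR(E,d))$ is the tensor algebra on $(E^1)^*$, modulo
one relation for each $\xi\in(E^2)^*$. Up to a fixed sign, this relation
equates the images of $\xi$ under the transposes of multiplication and of
$d$. Let $r_{ij}$ and $\psi_{ijk}$ be dual to $a_{ij}$ and
$\omega_{ijk}$. With all indices distinct, the relations coming from
$E^{2,0}$, $E^{1,1}$ and $E^{0,2}$ respectively are
\begin{align*}
[r_{ij},r_{kl}]&=0, & \varphi_{ijk}&=\pm\kappa\,\psi_{ijk},\\
[\psi_{ijk},r_{lm}]&=0, & [\psi_{ijk},r_{il}+r_{jl}+r_{kl}]&=0,\\
[\psi_{ijk},\psi_{lmp}]&=0, &
[\psi_{ijk},\psi_{ilm}+\psi_{jlm}+\psi_{klm}]&=0.
\end{align*}
The first two rows are read off from Lemmas \ref{baselemma} and
\ref{structurelemma}, since each summand involved is one-dimensional. The
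last row is the quadratic dual of Theorem \ref{ehkrthm}, as in
\cite[Section 3]{ehkr}.

Use the first row to eliminate the $\psi_{ijk}$. The relations
\eqref{cneqn} are then among those listed, and we must show that they
imply the others. The whole left column follows from
$[r_{ij},r_{kl}]=0$. Setting $\rho_l=r_{il}+r_{jl}+r_{kl}$, the same
relation gives
\[ \varphi_{ilm}+\varphi_{jlm}+\varphi_{klm}
=[\rho_l,\rho_m]+[\rho_l,r_{lm}]+[\rho_m,r_{lm}]. \]
Since $\varphi_{ijk}$ commutes with $\rho_l$, $\rho_m$ and $r_{lm}$, the
last relation follows too.
\end{proof}

We do not claim that $(E,d)$ is a model for $X$. The following weaker
statement is enough; it is obtained by the d\'ecalage of
\cite{deligne}, as in \cite{morgan}.

\begin{lemma} \label{weightlemma}
There is an augmented differential graded algebra $\CalC$,
quasi-isomorphic to the cochains of $X$, with an exhaustive
multiplicative filtration
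$\Q=\CalW_0\subseteq\CalW_1\subseteq\cdots$ and a weight-preserving
quasi-isomorphism of algebras $\gr^\CalW\CalC\to(E,d)$.
\end{lemma}
\begin{proof}
Let $\CalA_X$ and $\CalA_T$ be the sheaves of rational Alexander--Spanier
cochains. They are fine resolutions of $\Q$ by sheaves of differential
graded algebras (see \cite{bredon}). Let $\CalC$ be the algebra of global
sections of $\CalA_T\otimes\gamma_*\CalA_X$, augmented by evaluation at a
base point. It receives a quasi-isomorphism from the global sections of
$\CalA_X$. The canonical truncations $\tau_{\leq q}\gamma_*\CalA_X$ induce
a multiplicative filtration $L_q$ of $\CalC$, which is finite in each
degree and has $L_{-1}=0$. This filtration defines the Leray spectral
sequence: we have $H^{p+q}(\gr^L_q\CalC)=E^{p,q}$ compatibly with
products, and $d$ is the connecting map. Now set
\[ \CalW_w\CalC^m=\{x\in L_{w-m}\CalC^m\,|\,
dx\in L_{w-m-1}\CalC^{m+1}\}. \]
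This is an exhaustive multiplicative filtration by subcomplexes, with
$\CalW_0=H^0(X)=\Q$. Sending $x$ to its class in
$H^m(\gr^L_{w-m}\CalC)$ defines a homomorphism
$\gr^\CalW\CalC\to(E,d)$ which preserves weights. It is a
quasi-isomorphism by \cite[1.3.3 and 1.3.4]{deligne}.
\end{proof}

\begin{theorem} \label{mainthm}
Let $n\geq 1$.
\begin{enumerate}
\item $\Fn(\R)$ is a rational $K(\pi,1)$.
\item $\gr(PvC_n)\otimes\Q$ is isomorphic to the graded Lie algebra $\cn$
defined by \eqref{cneqn}.
\item The ranks $\ell_k$ of the lower central series quotients of $PvC_n$
satisfy
\[ \prod_{k\geq 1}(1-z^k)^{\ell_k}=\Phi_n(z), \]
where $\Phi_n(z)$ is given by \eqref{phieqn}.
\end{enumerate}
\end{theorem}
\begin{proof}
Filter $\BAR(\CalC)$ by total weight. This filtration is exhaustive and
bounded below. By Lemma \ref{weightlemma}, the associated graded
coalgebra is quasi-isomorphic to $\BAR(E,d)$. So Proposition
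\ref{barprop} shows that $\BAR(\CalC)$ has cohomology only in degree $0$,
and (1) follows from (B2). It also shows that $H=H^0(\BAR(\CalC))$ is the
union of finite-dimensional subspaces $\CalW_wH$, whose associated graded
coalgebra is $H^0(\BAR(E,d))$.

By (B1), $H^*$ is the $\fI$-adic completion of $\Q\Gamma$. It carries two
decreasing multiplicative filtrations: the annihilators $\CalW^w$ of
$\CalW_{w-1}H$, and the kernels $\fI_w$ of the maps to $\Q\Gamma/\fI^w$.
Each is dual to an exhaustion of $H$ by finite-dimensional subspaces, so
every term of either one contains some term of the other. Moreover,
$\CalW^1=\fI_1$.

We claim that they coincide. For large $m$ we have
$\fI_w=\fI^w+\fI_m\subseteq\CalW^w$. Conversely,
$\gr_\CalW H^*=U(\cn)$ is generated in weight $1$. So for large $m$ we
have $\CalW^w=(\CalW^1)^w+\CalW^m\subseteq\fI_w$.

It now follows from (B3) that $U(\gr(\Gamma)\otimes\Q)\cong U(\cn)$ as
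graded algebras. Taking the Lie subalgebras generated in degree $1$ gives
(2). Part (3) follows from the Hilbert series in Proposition
\ref{barprop} and the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

For example,
\begin{align*}
\Phi_3(z)&=1-3z,\\
\Phi_4(z)&=1-6z+3z^2+3z^3,\\
\Phi_5(z)&=1-10z+15z^2+15z^3,\\
\Phi_6(z)&=1-15z+45z^2+30z^3-45z^4-45z^5.
\end{align*}
So the first three lower central series quotients of $PvC_4$ have ranks
$6$, $12$ and $49$.

\begin{corollary}
For $n\geq 4$, the Lie algebra $\gr(PvC_n)\otimes\Q$ is not quadratic.
Hence $PvC_n$ is not $1$-formal, and $\Fn(\R)$ is not formal.
\end{corollary}
\begin{proof}
Impose only the quadratic relations in \eqref{cneqn}, and set all
generators other than $r_{12},r_{13},r_{14}$ to zero. The result is a
free Lie algebra, in which $[\varphi_{123},r_{14}+r_{24}+r_{34}]$ becomes
$[[r_{12},r_{13}],r_{14}]\neq 0$. So the cubic relations do not follow
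from the quadratic ones. The graded Lie algebra of a $1$-formal group is
quadratic (see \cite{sullivan}).
\end{proof}

This is in contrast to $\tn(\R)$ and $\overline{\CalM_{0,m}}(\R)$, whose
graded Lie algebras are quadratic by \cite{lee} and \cite{kw}. Theorem
\ref{mainthm} does not say whether the Malcev Lie algebra of $PvC_n$ is
isomorphic to the completion of $\cn$. Nor have we determined which of
the other spaces $X_W$ are rational $K(\pi,1)$'s, since the proof of
Theorem \ref{koszulthm} depends on \eqref{cuteqn}, which is special to
type $A$.

\end{document}
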